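\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Fk}{\mathcal F_k}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathsf A}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks[2]
\title{Equivalence of Fourier and Dunkl uncertainty principles\\ and observability of Dunkl evolutions}
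\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Call two subsets of $\R^d$ stably annihilating if their $r$-neighbourhoods
form a strongly annihilating pair for some $r>0$. We prove that every Dunkl
transform with nonnegative multiplicity has exactly the same stably
annihilating pairs as the Fourier transform, with uniform control of the
constants. The sets are arbitrary, and need not be invariant under the
reflection group. An operator-valued version transfers observability
inequalities in both directions without changing the observation time. It
follows that the Dunkl--Schr\"odinger equation is observable from every
nonempty periodic open set in every time, and that geometric control along
straight lines characterizes exponential decay for the Dunkl--Klein--Gordon
equation with uniformly continuous damping. Logvinenko--Sereda theorems for
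unions of balls and for annuli, and a fractal uncertainty principle, follow
as well.
\end{abstract}

\section{Introduction}

\subsection{Notation}
Let $B_r$ be the open ball of radius $r$ about the origin, and let
$\langle x\rangle=(1+|x|^2)^{1/2}$. We fix a finite reduced root system
$R\subset\R^d$, with positive subsystem $R_+$, reflections $\sigma_\alpha$
and reflection group $G$. A \emph{multiplicity} is a $G$-invariant function
$k:R\to[0,\infty)$. Put
\[
 w_k(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k_\alpha},
 \qquad L_k^2=L^2(\R^d,w_k\,dx).
\]
The norm of $L_k^2$ is $\|\cdot\|_{2,k}$, and $\|\cdot\|$ denotes an
unweighted $L^2$ norm or an operator norm. The unitary Dunkl transform is
$\Fk$ and the Dunkl Laplacian is $\Delta_k$. Thus $\mathcal F_0$ is the
Fourier transform.

The hyperplanes $\alpha^\perp$ are the \emph{walls}, and $N_\delta$ is the
open $\delta$-neighbourhood of their union. A \emph{stratum} $\Pi$ is an
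intersection of one or more walls, and $\pi_\Pi$ is the orthogonal
projection onto it. All constants are allowed to depend on $R$ and on the
multiplicities involved.

\subsection{Uncertainty principles and main results}
\begin{definition}
For measurable $S,\Sigma\subset\R^d$, let $\A_k(S,\Sigma)\in(0,\infty]$ be
the best constant in
\begin{equation}\label{eq:pair}
 \|f\|_{2,k}\le \A_k(S,\Sigma)
 \bigl(\|\one_{S^c}f\|_{2,k}+\|\one_{\Sigma^c}\Fk f\|_{2,k}\bigr),
 \qquad f\in L_k^2 .
\end{equation}
The pair $(S,\Sigma)$ is \emph{strongly annihilating} for $\Fk$ if this
constant is finite. It is \emph{stably annihilating} if
$(S+B_r,\Sigma+B_r)$ is strongly annihilating for some $r>0$.
\end{definition}

Many Fourier uncertainty principles assert that $\A_0$ is bounded on some
family of pairs~\cite{HJ}. In the Logvinenko--Sereda theorem $S^c$ is thick
and $\Sigma$ is a ball. Kovrijkine~\cite{Ko} allowed finitely many balls in
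arbitrary position. Green, Jaye and Mitkovski~\cite{GJM} treated annuli of
fixed width under the geometric control condition. The fractal uncertainty
principles of Bourgain and Dyatlov~\cite{BD} and Cohen~\cite{Co} are
obtained by iterating such a bound for porous sets.

The Dunkl transform~\cite{Du,dJ1} does not have the translation and
modulation symmetries on which these proofs rely, and its uncertainty
principles have been established one at a time. Ghobber and Jaming
considered sets of finite measure~\cite{GJ2} and proved a
Logvinenko--Sereda theorem for the Fourier--Bessel transform~\cite{GJ1}.
Zhao, Wei and Duan~\cite{ZWD} proved a Dunkl Logvinenko--Sereda theorem for
balls centered at the origin. Thin sets were studied in~\cite{ZXD,QZD}; the
second paper deduces Schr\"odinger observability from sets of density close
to one at scales that shrink at infinity. The closest work to ours is that
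of Zhao and Duan~\cite{ZD}. They obtain observation on thick sets uniformly
in the spectral center, under quasianalytic spectral decay, and use it to
prove the Dunkl version of Cohen's theorem. They point out two recurring
obstacles in the subject: the asymptotics of the Dunkl kernel, and the
symmetry assumptions in the available support theorems.

These results raise the question whether the Dunkl transform simply obeys
the same uncertainty principles as the Fourier transform. Our first theorem
says that it does, up to an arbitrarily small enlargement of the sets.

\begin{theorem}\label{thm:sets}
Let $k,k'$ be multiplicities on $R$. For all $A,r>0$ there is
$C=C(A,r)<\infty$ such that, for all measurable $S,\Sigma\subset\R^d$,
\begin{equation}\label{eq:sets}
 \A_{k'}(S+B_r,\Sigma+B_r)\le A
 \quad\Longrightarrow\quad \A_k(S,\Sigma)\le C .
\end{equation}
In particular, a pair is stably annihilating for $\Fk$ if and only if it is
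stably annihilating for the Fourier transform.
\end{theorem}

For example, if $(S,\Sigma)$ is stably annihilating for $\Fk$, then so is
$(x_0+LS,\ \xi_0+(L^{\mathsf T})^{-1}\Sigma)$ for all $x_0,\xi_0\in\R^d$
and all invertible matrices $L$, although these maps are in general not
symmetries of $\Fk$.

To reach rough observation sets and evolution equations, we replace
$\one_{S^c}$ by an operator-valued function.

\begin{definition}
Let $H,H'$ be separable Hilbert spaces. Let
$\omega:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(s)\to0$ as
$s\to0$. An \emph{observation field with wall modulus $\omega$} is a
strongly Borel family of contractions $P(x):H\to H'$ such that
\begin{equation}\label{eq:modulus}
 \|P(x)-P(\pi_\Pi x)\|\le\omega(\dist(x,\Pi))
 \qquad\text{for all $x\in\R^d$ and all strata $\Pi$.}
\end{equation}
We define $\A_k(P,\Sigma)$ by \eqref{eq:pair}, with $H$-valued $f$ and with
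$Pf$ in place of $\one_{S^c}f$.
\end{definition}

Condition \eqref{eq:modulus} requires no regularity away from the walls.

\begin{theorem}\label{thm:main}
Let $k,k'$ be multiplicities on $R$. For all $A,r>0$ and every $\omega$
there is $C=C(A,r,\omega)<\infty$ such that, for every observation field
$P$ with wall modulus $\omega$ and every measurable $\Sigma\subset\R^d$,
\begin{equation}\label{eq:main}
 \A_{k'}(P,\Sigma+B_r)\le A
 \quad\Longrightarrow\quad \A_k(P,\Sigma)\le C .
\end{equation}
\end{theorem}

Theorem~\ref{thm:sets} follows by taking $P(x)=\min\{1,\dist(x,S)/r\}$,
since then $\one_{(S+B_r)^c}\le P\le\one_{S^c}$. Taking $H=L^2(0,T)$ leads
to the next result.

\begin{theorem}\label{thm:evolution}
Let $k$ be any multiplicity.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $T>0$ and let $E$ be measurable. Suppose that
\begin{equation}\label{eq:obs}
 \|f\|_{2,k'}^2\le C\int_0^T\|\one_Ee^{it\Delta_{k'}}f\|_{2,k'}^2\,dt,
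 \qquad f\in L^2_{k'},
\end{equation}
for one multiplicity $k'$. Then, for every $r>0$, inequality
\eqref{eq:obs} holds for $k$ and $E+B_r$, with the same $T$ and another
constant. In particular, it holds for $k$, every nonempty open
$2\pi\mathbb Z^d$-periodic set, and every $T>0$.
\item Let $a\ge0$ be bounded and uniformly continuous. The energy of the
solutions of
\[
 \partial_t^2u+a(x)\partial_tu+(1-\Delta_k)u=0
\]
decays exponentially, uniformly in the initial data, if and only if there
are $\ell,c>0$ such that the integral of $a$ over every straight segment of
length $\ell$ is at least $c$.
\end{enumerate}
\end{theorem}

\subsection{Main contributions}
Theorem~\ref{thm:main} reduces every stable Dunkl uncertainty inequality to
its Fourier counterpart. Because $k$ and $k'$ play symmetric roles, it
transfers necessary conditions too. No set is assumed to be $G$-invariant,
and none is replaced by its orbit. For instance, the lattice in
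Theorem~\ref{thm:evolution}(i) need not be compatible with $G$.

The center-uniform Logvinenko--Sereda theorem of~\cite{ZD} becomes a
consequence of ordinary modulation. Corollaries~\ref{cor:balls}
and~\ref{cor:annuli} extend it to several balls and to annuli, and
Corollary~\ref{cor:fup} gives a Dunkl fractal uncertainty principle
whenever the single-scale Fourier inequality is available.

The method has limits. The constant in \eqref{eq:main} comes from a
contradiction argument and is not explicit. We do not know whether the
enlargement by $B_r$ can be omitted, so results in which both sets are
rough, such as those of~\cite{GJ2,ZXD,QZD}, are not covered. We also do not
recover the quasianalytic theorem of~\cite{ZD}.

\subsection{Proof strategy}
We argue by induction on the rank of $R$. In a narrow cone and far from the
smallest stratum, the Dunkl operators are small perturbations of those of a
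root subsystem. The induction hypothesis therefore gives the desired
inequality up to an error supported near that stratum. This step is
modelled on the geometric method for many-body Hamiltonians
\cite[Chapter~3]{CFKS}. From~\cite{ZD} we take the use of strata, the
conjugation by $\sqrt{w_k}$, and the idea of excluding concentration at the
walls by the energy identity.

To remove the error, we apply the inequality to polynomial multiples of a
hypothetical sequence of counterexamples, in the spirit of Agmon's weighted
estimates~\cite{Ag}. Multiplication by a polynomial spreads the spectrum
from $\Sigma$ to its orbit, which is the difficulty caused by the lack of
symmetry. Lemma~\ref{lem:leak} shows that this leakage has lower order,
with constants of analytic type. The counterexamples must then decay
exponentially. Their transforms are analytic, and so their spectrum lies
very deep inside $\Sigma+B_r$. A second use of the induction hypothesis now
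forces them to concentrate on the smallest stratum, where the two
transforms can be compared directly.

The proof uses the spherical Paley--Wiener theorem and the energy identity.
It does not use kernel asymptotics or kernel bounds such as those
of~\cite{RdJ,La,CLWW}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions and proves a commutator estimate
for separated spectral sets. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}. Section~\ref{sec:appl} contains the
Logvinenko--Sereda theorems, the proof of Theorem~\ref{thm:evolution}, and
the fractal uncertainty principle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dunkl analysis}
We refer to~\cite{dJ1,Ro} for the following facts. The Dunkl operators
\[
 T_bF(x)=\partial_bF(x)+\sum_{\alpha\in R_+}k_\alpha\langle\alpha,b\rangle
 \frac{F(x)-F(\sigma_\alpha x)}{\langle\alpha,x\rangle}
\]
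commute, are linear in $b$, and satisfy $T_b(F\circ g)=(T_{gb}F)\circ g$
for $g\in G$. We have $\Delta_k=\sum_aT_a^2$, the sum running over an
orthonormal basis. The transform $\Fk$ is unitary on $L_k^2$ and is an
automorphism of the Schwartz space $\mathcal S$. It turns $T_b$ into
multiplication by $i\langle b,\xi\rangle$, it turns each unitary dilation
into its inverse, and $\Fk^2F(x)=F(-x)$. Dropping the reflection terms from
the energy identity \cite[(2.5)]{ZD} gives
\begin{equation}\label{eq:energy}
 \|\nabla F\|_{2,k}^2\le\sum_a\|T_aF\|_{2,k}^2,\qquad F\in\mathcal S .
\end{equation}
We also use de Jeu's Paley--Wiener theorem \cite[Theorem~4.10]{dJ2}.

\begin{theorem}\label{thm:PW}
For $t>0$, the image under $\Fk$ of the smooth functions supported in
$\overline B_t$ is the space of entire functions $F$ with
$|F(\xi)|\le C_N(1+|\xi|)^{-N}e^{t|\operatorname{Im}\xi|}$ for every $N$.
\end{theorem}

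\subsection{Conjugated transforms and fibers}\label{subsec:fibers}
Let $V=\operatorname{span}R$. Write $x=y+z$ and $\xi=\eta+\zeta$, where
$y,\eta\in V$ and $z,\zeta\in V^\perp$. For $\rho>0$ put
\[
 \Sigma^\rho=\Sigma+(B_\rho\cap V).
\]
If $\Sigma$ is Borel, this set is analytic and hence Lebesgue measurable.
Spectral sets will be replaced by $\sigma$-compact subsets of full measure
before they are enlarged.

Set $U=w_k^{1/2}\Fk w_k^{-1/2}$, a unitary operator on unweighted $L^2$.
Then $\A_k(P,\Sigma)$ is the best constant $A$ in
\[
 \|f\|\le A\bigl(\|Pf\|+\|\one_{\Sigma^c}Uf\|\bigr).
\]
The operator $U$ is the tensor product of the corresponding operator on
$L^2(V)$ with the Fourier transform in $z$. All cutoffs below depend on $y$
only. In the lemmas it therefore suffices to prove each norm estimate for
scalar functions on $V$, with constants independent of the sets. One then
applies it for each $\zeta$ and each coordinate in $H$, and takes $L^2$
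norms.

For $b\in V$ let $D_b=U^{-1}\langle b,\eta\rangle U$, and let
$Q(\Sigma)=U^{-1}\one_\Sigma U$. The operator $D_b$ is self-adjoint and
$w_k^{1/2}C_c^\infty$ is a core for it. On $w_k^{1/2}\mathcal S$,
\begin{equation}\label{eq:D}
 iD_b=\partial_b-\sum_{\alpha\in R_+}k_\alpha
 \frac{\langle\alpha,b\rangle}{\langle\alpha,y\rangle}\,\sigma_\alpha ,
\end{equation}
where group elements act on functions by composition.

By Theorem~\ref{thm:PW} and density, $e^{-iD_b}$ maps functions supported
in $\{|y|\le t\}$ to functions supported in $\{|y|\le t+|b|\}$. Hence
$\|\one_{\{|y|>t+|b|\}}e^{-iD_b}f\|\le\|\one_{\{|y|>t\}}f\|$. The
layer-cake formula then gives, for every nondecreasing $q\ge0$,
\begin{equation}\label{eq:speed}
 \|q(|y|)\,e^{-iD_b}f\|\le\|q(|y|+|b|)\,f\| .
\end{equation}

\subsection{Commutators and separated spectral sets}
For $\theta\in V$ let $R_\theta=R\cap\theta^\perp$. This is a root system,
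and its strata are strata of $R$. It equals $R$ when $\theta=0$ and has
smaller rank otherwise. Let $U_\theta$, $D_b^\theta$ and $Q_\theta$ be the
operators attached to $R_\theta$ and the restriction of $k$.

Let $m\in C^\infty(V)$ be real and bounded, with bounded gradient. Assume
that $|\langle\alpha,y\rangle|$ is bounded below on $\supp m$ for each
$\alpha\notin R_\theta$. By \eqref{eq:D}, first on the core and then by
closure, $m$ maps the domain of $D_b$ into that of $D_b^\theta$, and
\begin{equation}\label{eq:X}
 X_b:=i(D_b^\theta m-mD_b)
 =\partial_bm+\sum_{\alpha\in R_+}k_\alpha\langle\alpha,b\rangle\,
 \frac{m-\one_{\{\alpha\in R_\theta\}}\,m\circ\sigma_\alpha}
      {\langle\alpha,y\rangle}\,\sigma_\alpha .
\end{equation}
This operator is bounded. If $\theta=0$ and $m$ is radial, it is just
$\partial_bm$. The next lemma is a form of the Fourier-analytic solution of
the Sylvester equation by Bhatia, Davis and McIntosh~\cite{BDM}.

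\begin{lemma}\label{lem:sylvester}
Let $\psi\in\mathcal S(V)$ have integral one and ordinary Fourier transform
supported in $B_\rho$. If $\Gamma\cap\Sigma^\rho=\varnothing$, then
\begin{equation}\label{eq:sylvester}
 \|Q_\theta(\Gamma)\,m\,Q(\Sigma)f\|\le
 \int_V\int_0^1|\psi(b)|\,\bigl\|X_be^{-isD_b}Q(\Sigma)f\bigr\|\,ds\,db .
\end{equation}
\end{lemma}

\begin{proof}
For a bounded operator $Z$ on $L^2(V)$, put
$\Phi_Z(b)=Q_\theta(\Gamma)e^{iD_b^\theta}Ze^{-iD_b}Q(\Sigma)$. We claim
that $\int\psi(b)\Phi_Z(b)\,db=0$. If $Z$ has finite rank, this integral
multiplies the kernel of $U_\theta ZU^{-1}$ by a constant times
\[
 \one_\Gamma(\eta')\,\widehat\psi(\eta-\eta')\,\one_\Sigma(\eta)=0 .
\]
The general case follows by bounded strong approximation. Consequently
\[
 \Phi_m(0)=-\int_V\psi(b)\int_0^1\frac{d}{ds}\Phi_m(sb)\,ds\,db .
\]
The derivative equals $\Phi_{X_b}(sb)$, which proves \eqref{eq:sylvester}.
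\end{proof}

Suppose in addition that $0\le m\le1$ and $\|X_b\|\le K|b|$. Rescaling a
fixed $\psi$ bounds the norm of $Q_\theta(\Gamma)mQ(\Sigma)$ by $CK/\rho$.
Thus
\begin{equation}\label{eq:compare}
 \|\one_{(\Sigma^\rho)^c}U_\theta(mf)\|
 \le\|\one_{\Sigma^c}Uf\|+\frac{CK}{\rho}\|f\| .
\end{equation}
The condition $\Gamma\cap\Sigma^\rho=\varnothing$ is symmetric in $\Gamma$
and $\Sigma$. Taking adjoints therefore shows that \eqref{eq:compare} also
holds with $U$ and $U_\theta$ interchanged.

\section{Transference between multiplicities}\label{sec:main}
This section proves Theorem~\ref{thm:main}. The first three subsections
contain lemmas that do not involve the induction. The fourth uses the
induction hypothesis away from $V^\perp$, and the fifth combines these
results. We write $U'$ and $U'_\theta$ for the transforms with multiplicity
$k'$.

\subsection{Spectral leakage of moments}
The ordinary Laplacian is local, so in the Fourier case multiplication by
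$|y|^{2j}$ preserves the spectrum. The following lemma replaces this fact.
The dependence of the first term on $j$ is what will give exponential
decay.

\begin{lemma}\label{lem:leak}
For $\rho>0$ there is $C_1=C_1(\rho)$ with the following property. If
$j\ge1$ is an integer, $\Gamma=(\Sigma^\rho)^c$ and
$\langle y\rangle^{4j}f\in L^2$, then
\begin{equation}\label{eq:leak}
 \bigl\|\one_\Gamma U(|y|^{2j}f)\bigr\|\le
 \sum_{p=1}^{2j}(C_1j)^p\bigl\||y|^{2j-p}f\bigr\|
 +C_{j,\rho}\,\|\one_{\Sigma^c}Uf\|^{1/2}
 \bigl\|\langle y\rangle^{4j}f\bigr\|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We work on $V$; the last term is summed over fibers by Cauchy--Schwarz. By
density we may assume that $F=w_k^{-1/2}Uf$ is a Schwartz function. The
left side of \eqref{eq:leak} is $\|\one_\Gamma\Delta_k^jF\|_{2,k}$.

\medskip
\noindent\textbf{Step 1: Expansion of the commutator.}

Let $\dd$ stand for any partial derivative or any divided difference
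$\phi\mapsto(\phi-\phi\circ\sigma_\alpha)/\langle\alpha,\eta\rangle$. For
smooth $\phi$, the commutator $[T_a,\phi]$ is a fixed linear combination of
operators $(\dd\phi)g$ with $g\in G$. Using this twice, and moving group
elements to the left of Dunkl operators, we see that $[\Delta_k,\phi]$ is a
fixed linear combination of operators
\[
 (\dd\phi)\,g\,T_a\qquad\text{and}\qquad(\dd\,\dd'\phi)\,g .
\]
Put $\ad=[\Delta_k,\,\cdot\,]$. Since $\Delta_k$ commutes with $G$ and with
the $T_a$, induction shows that $\ad^i(\chi)$ is a linear combination of
operators
\begin{equation}\label{eq:terms}
 (\dd_1\cdots\dd_p\chi)\,g\,T^\gamma,
 \qquad i\le p\le2i,\quad|\gamma|=2i-p .
\end{equation}
The coefficients do not depend on $\chi$, and the sum of their absolute
values is at most $C^i$. Moreover,
\begin{equation}\label{eq:leibniz}
 \Delta_k^j(\chi F)=\chi\Delta_k^jF
 +\sum_{i=1}^j\binom ji\ad^i(\chi)\,\Delta_k^{j-i}F,
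\end{equation}
and Plancherel's theorem gives, for the terms in \eqref{eq:terms},
\begin{equation}\label{eq:order}
 \|gT^\gamma\Delta_k^{j-i}F\|_{2,k}\le\bigl\||y|^{2j-p}f\bigr\| .
\end{equation}

\medskip
\noindent\textbf{Step 2: Cauchy estimates near an orbit.}

Suppose that $0\le\chi\le1$ and that $\chi$ is constant on each ball
$g\eta_0+B_s$, $g\in G$. We claim that
\begin{equation}\label{eq:cauchy}
 |\dd_1\cdots\dd_p\chi(\eta_0)|\le(Cp/s)^p .
\end{equation}
Let $O_u\subset V\otimes\C$ be the union of the Hermitian balls of radius
$u$ about the points $g\eta_0$. This set is $G$-invariant. Two such balls
meet only if the corresponding real balls meet, so $\chi$ extends to a
locally constant function on $O_s$.

Each $\dd$ maps $H^\infty(O_{u+\delta})$ into $H^\infty(O_u)$ with norm at
most $C/\delta$. For a partial derivative this is Cauchy's estimate. For a
divided difference, note that
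$|\eta-\sigma_\alpha\eta|=2|\langle\alpha,\eta\rangle|/|\alpha|$. If this
number is at least $\delta/2$, the bound is immediate. Otherwise the
segment from $\eta\in O_u$ to $\sigma_\alpha\eta$ lies in $O_{u+\delta/2}$,
and we use Cauchy's estimate along it. Applying the bound $p$ times with
$\delta=s/(2p)$ proves \eqref{eq:cauchy}.

\medskip
\noindent\textbf{Step 3: Choice of cutoffs.}

Put $s=\rho/(5|G|+5)$. For $l=0,\dots,|G|$, let $\chi_l$ be the convolution
of the indicator of $\{\dist(\cdot,\Sigma)>(5l+2)s\}$ with a smooth
probability density supported in $B_s$. Then $\chi_l=0$ on $\Sigma$ and
$\chi_l=1$ on $\Gamma$. Also, $\chi_l$ is constant on $\eta+B_s$ unless
\[
 5ls<\dist(\eta,\Sigma)<(5l+4)s .
\]
These $|G|+1$ intervals are disjoint, while an orbit has at most $|G|$
points. So for each $\eta_0\in\Gamma$, Step~2 applies to at least one
$\chi_l$.

Evaluate \eqref{eq:leibniz} at $\eta_0$ with this cutoff and insert
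\eqref{eq:cauchy}. The resulting bound for the commutator terms does not
depend on $l$. Taking norms over $\Gamma$ and using \eqref{eq:order}, we
obtain
\[
 \|\one_\Gamma\Delta_k^jF\|_{2,k}\le
 \sum_l\|\Delta_k^j(\chi_lF)\|_{2,k}
 +\sum_{i=1}^j\sum_{p=i}^{2i}\binom ji C^i(Cp/s)^p
 \bigl\||y|^{2j-p}f\bigr\| .
\]
For $i\le p\le2i\le2j$ we have
\[
 \binom ji p^p\le(ej/i)^i(2i)^i(2j)^{p-i}\le(2ej)^p .
\]
Hence the double sum is bounded by the first term of \eqref{eq:leak}.

It remains to treat the sum over $l$. By Plancherel and Cauchy--Schwarz,
\[
 \|\Delta_k^j(\chi_lF)\|_{2,k}^2
 \le\|\chi_lF\|_{2,k}\,\|\Delta_k^{2j}(\chi_lF)\|_{2,k} .
\]
The first factor is at most $\|\one_{\Sigma^c}Uf\|$. Divided differences
are averages of derivatives, so $|\dd_1\cdots\dd_p\chi_l|\le C_{p,\rho}$
everywhere. Thus \eqref{eq:leibniz} and \eqref{eq:order}, with $2j$ in
place of $j$, bound the second factor by
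$C_{j,\rho}\|\langle y\rangle^{4j}f\|$.
\end{proof}

\subsection{Propagation of spectral gaps}
Exponential decay in $y$ makes the transform analytic in $\eta$. We need a
version of the resulting unique continuation that is uniform over arbitrary
families of gaps.

\begin{lemma}\label{lem:gaps}
Let $c>0$ and $\sup_n\|e^{c|y|}f_n\|<\infty$, and let
$\Gamma_n\subset\R^d$ be Borel sets. If
\begin{equation}\label{eq:gap}
 \|\one_{\Gamma_n^s}Uf_n\|\longrightarrow0
\end{equation}
for some $s>0$, then \eqref{eq:gap} holds for every $s>0$.
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1: Analyticity of ordinary translations.}

Let $b\in V$ be a unit vector. Suppose that $f$ is supported in
$\{|y|\le t\}$, and put $F=w_k^{-1/2}Uf$. Then
\begin{equation}\label{eq:bernstein}
 \|\partial_b^jF\|_{2,k}\le t^j\|f\|\qquad(j\ge0).
\end{equation}
Indeed, the space in Theorem~\ref{thm:PW} is preserved by $\partial_b$, and
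\eqref{eq:energy} gives $\|\partial_bF\|_{2,k}\le t\|F\|_{2,k}$ on it.
Iteration and density prove \eqref{eq:bernstein}.

Now let $F_n=w_k^{-1/2}Uf_n$. Split $f_n$ into its restrictions to the
shells $\{l-1\le|y|<l\}$, which have norms $O(e^{-cl})$, and apply
\eqref{eq:bernstein} to each Taylor series. This shows that
$\lambda\mapsto F_n(\cdot+\lambda b)$ extends to a holomorphic function on
$\{|\lambda|<c/2\}$ with values in $L_k^2$, bounded uniformly in $n$.

\medskip
\noindent\textbf{Step 2: Enlarging the gap by a fixed amount.}

We show that \eqref{eq:gap} for $s$ implies \eqref{eq:gap} for $s+c/8$. Let
$\varepsilon=\min\{s/2,c/8\}$. Choose $\delta>0$ so that $N_\delta$ covers
at most half of any ball of radius $\varepsilon$ in a coset of $V$. Put
$Z_n=\Gamma_n^{s-\varepsilon}\setminus N_\delta$. For $\xi\notin N_\delta$,
\begin{equation}\label{eq:weights}
 w_k(\xi)\le Cw_k(\xi+v)\quad(|v|\le\delta/2),\qquad
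 w_k(\xi+v)\le Cw_k(\xi)\quad(|v|\le c).
\end{equation}
By \eqref{eq:gap} and the first inequality in \eqref{eq:weights}, the
functions
\[
 h_n(\lambda)=\one_{Z_n}F_n(\cdot+\lambda b)
\]
tend to zero in $L_k^2$ for real $|\lambda|<\min\{\varepsilon,\delta/2\}$.
Apply Vitali's theorem to $\langle h_n(\lambda),e_n\rangle$, where $e_n$
are arbitrary unit vectors. It follows that $\|h_n(\lambda)\|_{2,k}\to0$
for all $|\lambda|<c/2$. The second inequality in \eqref{eq:weights} now
gives
\[
 \|\one_{Z_n+v}Uf_n\|\longrightarrow0\qquad(v\in B_{c/2}\cap V).
\]
Squaring and integrating in $v$, we get by dominated convergence
\begin{equation}\label{eq:average}
 \int_{\R^d}|Uf_n(\xi)|^2\,
 \bigl|\{v\in B_{c/2}\cap V:\xi-v\in Z_n\}\bigr|\,d\xi\longrightarrow0 .
\end{equation}

Let $\xi\in\Gamma_n^{s+c/8}$. Moving toward a point of $\Gamma_n$ in
$\xi+V$, we find $\xi_1\in\xi+V$ with $|\xi-\xi_1|\le3c/8$ and
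$\xi_1+(B_\varepsilon\cap V)\subset\Gamma_n^{s-\varepsilon}$. This ball
lies within distance $c/2$ of $\xi$, and at least half of it belongs to
$Z_n$. The measure in \eqref{eq:average} is therefore bounded below on
$\Gamma_n^{s+c/8}$, uniformly in $n$. This proves the implication, and
iteration proves the lemma.
\end{proof}

\subsection{Concentration on the smallest stratum}
The unitary operator $\Omega=(U')^{-1}U$ acts on the variable $y$ only. It
changes the multiplicity while keeping the transform fixed. We show that it
also preserves concentration near $y=0$.

\begin{lemma}\label{lem:omega}
For $0<s\le t$,
\[
 \bigl\|\one_{\{|y|>t\}}\,\Omega\,\one_{\{|y|<s\}}\bigr\|\le C(s/t)^{1/3}.
\]
\end{lemma}

\begin{proof}
We work on $V$. Since $\Omega$ commutes with dilations, we may take $s=1$.
Let $f\in w_k^{1/2}C_c^\infty(B_1)$ have norm one, and write
$\Phi=Uf=w_k^{1/2}F$. By \eqref{eq:energy}, $\|\nabla F\|_{2,k}\le1$.

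Fix an open Weyl chamber and a unit vector $v$ in it. For $\eta$ in this
chamber, $w_k(\eta+uv)$ is nondecreasing in $u\ge0$. The one-dimensional
Sobolev inequality gives
\[
 |F(\eta)|^2w_k(\eta)\le
 2\int_0^1\bigl((|F|^2+|\nabla F|^2)\,w_k\bigr)(\eta+uv)\,du .
\]
Every line parallel to $v$ meets $N_\delta$ in a set of length $O(\delta)$.
Integrating over the part of $N_\delta$ in each chamber, we obtain
\begin{equation}\label{eq:walls}
 \|\one_{N_\delta}\Phi\|^2\le C\delta .
\end{equation}

For $0<\delta\le1$ put
$m(\eta)=\prod_{\alpha\in R_+}\kappa(\langle\alpha,\eta\rangle/(|\alpha|\delta))$.
Here $\kappa$ is smooth and even, with values in $[0,1]$, equal to zero on
$[-1/2,1/2]$ and to one outside $(-1,1)$. Then $m$ is $G$-invariant and
$m\Phi\in w_{k'}^{1/2}\mathcal S$. Let $D_b'$ be the operator \eqref{eq:D}
for $k'$. For unit $b$,
\[
 \|D'_b(m\Phi)\|\le\|D_b\Phi\|+C/\delta\le C/\delta ,
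\]
because $U\Phi(y)=f(-y)$ is supported in $B_1$. Hence
$\||y|(U')^{-1}(m\Phi)\|\le C/\delta$. Together with \eqref{eq:walls}, this
gives
\[
 \|\one_{\{|y|>t\}}\Omega f\|\le C\delta^{1/2}+\frac{C}{t\delta}.
\]
Take $\delta=t^{-2/3}$.
\end{proof}

\subsection{Reduction to root subsystems}
We prove Theorem~\ref{thm:main} in the stronger form
\begin{equation}\label{eq:induction}
 \A_{k'}(P,\Sigma^r)\le A\quad\Longrightarrow\quad
 \A_k(P,\Sigma)\le C(A,r,\omega),
\end{equation}
in which $\Sigma$ is enlarged only in the directions of $V$. For
$R=\varnothing$ there is nothing to prove. From now on $R\ne\varnothing$,
and we assume \eqref{eq:induction} for all root systems in $\R^d$ of
smaller rank.

\begin{proposition}\label{prop:outer}
Fix $A,t_0,\rho_0>0$ and $\omega$. There is $C=C(A,t_0,\rho_0,\omega)$ with
the following property. Let $t\ge t_0$ and $\rho\ge\rho_0$, let $P$ have
wall modulus $\omega$, and suppose that $\A_{k'}(P,\Sigma^{3\rho})\le A$.
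Then, for all $f$,
\begin{equation}\label{eq:outer}
 \|\one_{\{|y|\ge t\}}f\|\le
 C\Bigl(\|Pf\|+\|\one_{\Sigma^c}Uf\|+\frac{\|f\|}{t\rho}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
For each unit vector $\theta\in V$ choose smooth functions
$m_\theta,\widetilde m_\theta:V\to[0,1]$, homogeneous of degree zero for
$|y|\ge1$, such that
\begin{itemize}[nosep]
\item $m_\theta=1$ on the part of an open cone about $\theta$ where
$|y|\ge1$;
\item $\widetilde m_\theta=1$ on $\supp m_\theta$;
\item $|\langle\alpha,y\rangle|$ is bounded below on
$\supp\widetilde m_\theta$ for every $\alpha\notin R_\theta$.
\end{itemize}
Finitely many of these cones cover $V\setminus\{0\}$. So it suffices to fix
$\theta$ and estimate $\|mf\|$, where $m=m_\theta(\cdot/t)$. Put
$\widetilde m=\widetilde m_\theta(\cdot/t)$. For both cutoffs and both
multiplicities, \eqref{eq:X} gives $\|X_b\|\le C|b|/t$.

Apply the hypothesis to $\widetilde mg$, and then use \eqref{eq:compare}
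for $k'$ with the two transforms interchanged. We obtain, for every $g$,
\[
 \|g\|\le\|(1-\widetilde m)g\|
 +A\Bigl(\|Pg\|+\|\one_{(\Sigma^{2\rho})^c}U'_\theta g\|
 +\frac{C}{t\rho}\|g\|\Bigr).
\]
We may assume $t\rho\ge2AC$, since otherwise \eqref{eq:outer} is trivial.
The last term is then absorbed. Define
\[
 \widetilde P(x)h=\tfrac12\bigl(P(x)h,\,(1-\widetilde m(y))h\bigr)
 \in H'\oplus H .
\]
This is an observation field for $R_\theta$, with wall modulus
$\omega(s)+Cs/t_0$. We have shown that
\[
 \|g\|\le(4A+4)\bigl(\|\widetilde Pg\|
 +\|\one_{(\Sigma^{2\rho})^c}U'_\theta g\|\bigr).
\]
The induction hypothesis for $R_\theta$, with $r=\rho_0$, now yields
\[
 \|g\|\le C\bigl(\|\widetilde Pg\|
 +\|\one_{(\Sigma^{\rho})^c}U_\theta g\|\bigr).
\]
Take $g=mf$. Since $(1-\widetilde m)m=0$, the first term is at most
$\|Pf\|$. The second is estimated by \eqref{eq:compare}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
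\begin{proof}
Suppose that \eqref{eq:induction} fails. Then there are observation fields
$P_n$ with wall modulus $\omega$, $\sigma$-compact sets $\Sigma_n$ with
$\A_{k'}(P_n,\Sigma_n^r)\le A$, and functions $f_n$ such that
\begin{equation}\label{eq:null}
 \|f_n\|\to1,\qquad\|P_nf_n\|\to0,\qquad\|\one_{\Sigma_n^c}Uf_n\|\to0 .
\end{equation}
The Hilbert spaces may depend on $n$; this does not affect the argument.
Put $\Gamma_n=(\Sigma_n^{r/2})^c$. After passing to a subsequence, the
images of the measures $|f_n|^2dx$ under $x\mapsto|y|$ converge weakly to a
probability measure $\nu$ on $[0,\infty]$.

\medskip
\noindent\textbf{Step 1: An inequality with a local error.}

Apply Proposition~\ref{prop:outer} to $\Sigma_n^{r/2}$ with
$\rho=\rho_0=r/6$ and $t_0=1$. Choose $t=t_1$ so large that the last term
in \eqref{eq:outer} can be absorbed. For all $n$ and all $g$,
\begin{equation}\label{eq:local}
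 \|g\|\le C_0\bigl(\|\one_{\{|y|<t_1\}}g\|+\|P_ng\|
 +\|\one_{\Gamma_n}Ug\|\bigr).
\end{equation}

\medskip
\noindent\textbf{Step 2: All moments of $\nu$ are finite.}

For $0<\varepsilon\le1$ let
$q_\varepsilon(t)=\langle t\rangle/(1+\varepsilon\langle t\rangle)$. This
function is bounded, nondecreasing, $1$-Lipschitz and at least $1/2$.
Therefore $q_\varepsilon(t+u)\le(1+2u)q_\varepsilon(t)$ for $u\ge0$. Fix
$j\ge1$ and put $m=q_\varepsilon(|y|)^j$.

Use Lemma~\ref{lem:sylvester} with $\theta=0$ and $\rho=r/2$. Here
$X_b=\partial_bm$ is bounded pointwise by $j|b|q_\varepsilon(|y|)^{j-1}$.
By \eqref{eq:null} we may interchange $f_n$ and $Q(\Sigma_n)f_n$ at a cost
$o(1)$. Then \eqref{eq:speed} and the rapid decay of $\psi$ give
\[
 \|\one_{\Gamma_n}U(mf_n)\|\le
 C_j\bigl\|q_\varepsilon(|y|)^{j-1}f_n\bigr\|+o(1)\qquad(n\to\infty),
\]
with $C_j$ independent of $\varepsilon$. Also $\|P_n(mf_n)\|\to0$. Insert
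$g=mf_n$ in \eqref{eq:local} and let $n\to\infty$:
\[
 \|q_\varepsilon^j\|_{L^2(\nu)}\le
 C_0\bigl(\langle t_1\rangle^j+C_j\|q_\varepsilon^{j-1}\|_{L^2(\nu)}\bigr).
\]
By induction on $j$, the left side is bounded uniformly in $\varepsilon$.
Letting $\varepsilon\to0$, we conclude that $\nu(\{\infty\})=0$ and that
\[
 M_j:=\|t^j\|_{L^2(\nu)}<\infty\qquad(j\ge0).
\]

\medskip
\noindent\textbf{Step 3: Exponential decay.}

Replace $f_n$ by $\one_{\{|y|\le L_n\}}f_n$, where $L_n\to\infty$ slowly
through points that are not atoms of $\nu$. By a diagonal choice of $L_n$,
we may assume that $\||y|^jf_n\|\to M_j$ for every $j\ge0$. The change in
$f_n$ tends to zero in norm, so \eqref{eq:null} and $\nu$ are unaffected.

Apply \eqref{eq:local} to $g=|y|^{2j}f_n$. We have
\[
 \|P_ng\|^2\le\|P_nf_n\|\,\bigl\||y|^{4j}f_n\bigr\|\longrightarrow0,
\]
and the last term of \eqref{eq:leak} also tends to zero. Thus
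Lemma~\ref{lem:leak} yields
\[
 M_{2j}\le C_0\Bigl(t_1^{2j}+\sum_{p=1}^{2j}(C_1j)^pM_{2j-p}\Bigr),
\]
where $C_0$ and $C_1$ do not depend on $j$. Put
$\tau_j=M_{2j}^{1/(2j)}=\|t\|_{L^{4j}(\nu)}$. H\"older's inequality gives
$M_{2j-p}\le\tau_j^{2j-p}$. If $\tau_j>0$, it follows that
\[
 1\le C_0\Bigl((t_1/\tau_j)^{2j}+\sum_{p=1}^{2j}(C_1j/\tau_j)^p\Bigr).
\]
This forces $\tau_j\le C_2j$ with $C_2$ independent of $j$. Hence
$e^{ct}\in L^2(\nu)$ for some $c>0$. After a second slow truncation we may
assume that
\begin{equation}\label{eq:exp}
 \sup_n\|e^{c|y|}f_n\|<\infty .
\end{equation}

\medskip
\noindent\textbf{Step 4: Concentration at $y=0$.}

The set $\Gamma_n^{r/2}$ is disjoint from $\Sigma_n$. By \eqref{eq:null},
\eqref{eq:exp} and Lemma~\ref{lem:gaps}, we have
$\|\one_{\Gamma_n^{3\rho}}Uf_n\|\to0$ for every fixed $\rho\ge1$. Put
$\Lambda_n=\Sigma_n\setminus\Gamma_n^{3\rho}$. Then
\[
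 \|\one_{\Lambda_n^c}Uf_n\|\to0,\qquad
 \Lambda_n^{3\rho}\subset\Gamma_n^c\subset\Sigma_n^r .
\]
In particular $\A_{k'}(P_n,\Lambda_n^{3\rho})\le A$. Fix $t>0$ and apply
Proposition~\ref{prop:outer} to $\Lambda_n$, with $t_0=t$ and $\rho_0=1$.
We get
\[
 \limsup_{n\to\infty}\|\one_{\{|y|\ge t\}}f_n\|\le\frac{C(A,t,\omega)}{t\rho}.
\]
Since $\rho$ is arbitrary,
\begin{equation}\label{eq:concentration}
 \|\one_{\{|y|\ge t\}}f_n\|\longrightarrow0\qquad\text{for every }t>0 .
\end{equation}

\medskip
\noindent\textbf{Step 5: Change of multiplicity.}

Let $g_n=\Omega f_n$. By Lemma~\ref{lem:omega}, \eqref{eq:concentration}
holds for $g_n$ as well. Put $P_n^0(y+z)=P_n(z)$. The subspace $V^\perp$ is
a stratum, so \eqref{eq:modulus} gives, for all $h$ and all $t>0$,
\[
 \|(P_n-P_n^0)h\|\le\omega(t)\|h\|+2\|\one_{\{|y|\ge t\}}h\| .
\]
Thus $(P_n-P_n^0)f_n\to0$ and $(P_n-P_n^0)g_n\to0$. Since $P_n^0$ depends
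only on $z$, it commutes with $\Omega$. Therefore
\[
 \|P_ng_n\|=\|P_n^0g_n\|+o(1)=\|P_n^0f_n\|+o(1)=\|P_nf_n\|+o(1)
 \longrightarrow0 .
\]
Finally, $U'g_n=Uf_n$. The hypothesis for $k'$ gives
\[
 \|f_n\|=\|g_n\|\le
 A\bigl(\|P_ng_n\|+\|\one_{\Sigma_n^c}Uf_n\|\bigr)\longrightarrow0,
\]
which contradicts \eqref{eq:null}. This proves \eqref{eq:induction}, and
with it Theorems~\ref{thm:main} and~\ref{thm:sets}.
\end{proof}

\section{Uncertainty and observability inequalities}\label{sec:appl}
We now combine Theorem~\ref{thm:main} with known Euclidean results. We use
the following elementary fact. If $\|f\|\le C\|Pf\|$ for all $f$ with
Fourier support in $\Sigma$, then $\A_0(P,\Sigma)\le C+1$. To see this,
apply the inequality to the part of an arbitrary function with spectrum in
$\Sigma$.

\subsection{Logvinenko--Sereda theorems for balls and annuli}
A measurable set $E$ is \emph{$(\gamma,L)$-thick} if it occupies at least a
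proportion $\gamma>0$, in Lebesgue measure, of every axis-parallel cube of
side $L$. Thickness for the weighted measure is an equivalent notion
\cite[Proposition~2.1]{ZD}.

\begin{corollary}\label{cor:balls}
Let $E$ be $(\gamma,L)$-thick, and let $\Sigma$ be a union of $n$ balls of
radius $N$ with arbitrary centers. Then
\[
 \supp\Fk f\subset\Sigma\quad\Longrightarrow\quad
 \|f\|_{2,k}\le C(\gamma,n,LN)\,\|\one_Ef\|_{2,k}.
\]
\end{corollary}

\begin{proof}
For $k=0$ this is Kovrijkine's theorem \cite[Theorem~4]{Ko}. By dilation we
may take $L=1$. For small $\delta=\delta(\gamma)$, the set
$E\setminus N_\delta$ is $(\gamma/2,1)$-thick. Let $P$ be the indicator of
a Borel subset of $E\setminus N_\delta$ of full measure. It vanishes within
distance $\delta$ of every stratum, so it has wall modulus
$\one_{[\delta,\infty)}$. Kovrijkine's theorem bounds
$\A_0(P,\Sigma+B_1)$ in terms of $\gamma$, $n$ and $N$. Apply
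Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:annuli}
Let $\gamma,\ell>0$, and let $E$ be a Borel set that meets every segment of
length $\ell$ in a set of length at least $\gamma\ell$. For all
$N,\delta>0$ there is $C$ such that, for every $\lambda>0$ and every
$\xi_0\in\R^d$,
\[
 \supp\Fk f\subset\bigl\{\xi:\bigl||\xi-\xi_0|-\lambda\bigr|\le N\bigr\}
 \quad\Longrightarrow\quad
 \|f\|_{2,k}\le C\,\|\one_{E+B_\delta}f\|_{2,k}.
\]
\end{corollary}

\begin{proof}
For $k=0$ this is \cite[Theorem~1]{GJM}, together with modulation. Use that
case with $N+\delta/2$ and $\delta/2$ in place of $N$ and $\delta$. Then
apply Theorem~\ref{thm:sets} with $S=(E+B_\delta)^c$ and $r=\delta/2$.
\end{proof}

\subsection{Observability and the proof of Theorem~\ref{thm:evolution}}
An evolution equation confines the transform of a solution, at each
frequency, to a subspace of functions of time. We regard this constraint as
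an observation field on the spectral side.

\begin{proposition}\label{prop:evolution}
Let $M(\xi):\C^N\to H$ be a Borel family of operators that are bounded
above and bounded below, uniformly in $\xi$, and satisfy \eqref{eq:modulus}
for some $\omega$. Suppose that
\begin{equation}\label{eq:abstract}
 \|f\|_{2,k'}\le C\,\|\one_E\mathcal F_{k'}^{-1}M\mathcal F_{k'}f\|_{2,k'}
\end{equation}
for all $\C^N$-valued $f$. Then, for every $r>0$, inequality
\eqref{eq:abstract} holds for $k$ and $E+B_r$, with another constant.
\end{proposition}

\begin{proof}
Let $P=I-M(M^*M)^{-1}M^*$, the orthogonal projection onto the complement of
the range of $M$. By the uniform bounds, $P$ is a Lipschitz function of
$M$. Hence it is an observation field.

Every $H$-valued $F\in L^2_{k'}$ can be written as
$M\mathcal F_{k'}f+PF$. Applying \eqref{eq:abstract} to this $f$ gives
\[
 \|F\|_{2,k'}\le C\bigl(\|PF\|_{2,k'}
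 +\|\one_E\mathcal F_{k'}^{-1}F\|_{2,k'}\bigr).
\]
Since $\mathcal F_{k'}^{-1}F(x)=\mathcal F_{k'}F(-x)$, this says that
$\A_{k'}(P,-E^c)<\infty$. The set $\Sigma=-(E+B_r)^c$ satisfies
$\Sigma+B_r\subset-E^c$. Theorem~\ref{thm:main} therefore gives
$\A_k(P,\Sigma)<\infty$. Apply this inequality to $F=M\Fk f$, for which
$PF=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:evolution}]
\noindent\textbf{Step 1: The Schr\"odinger equation.}

Take $H=L^2(0,T)$ and $M(\xi)c=ce^{-it|\xi|^2}$. Since
$|\xi|^2-|\pi_\Pi\xi|^2=\dist(\xi,\Pi)^2$, condition \eqref{eq:modulus}
holds with $\omega(s)=T^{3/2}s^2$. Proposition~\ref{prop:evolution} gives
the first assertion of~(i).

T\"aufer \cite[Theorem~2]{Ta} proved controllability, equivalently
\eqref{eq:obs}, for $k'=0$, every $T>0$ and every nonempty periodic open
set. Every such set contains the $r$-neighbourhood of a smaller one for
some $r>0$. This gives the second assertion.

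\medskip
\noindent\textbf{Step 2: The Klein--Gordon equation.}

Let $J=(1-\Delta_k)^{1/2}$. The energy of $u$ is
$\|\partial_tu\|_{2,k}^2+\|Ju\|_{2,k}^2$. A finite-energy solution of the
undamped equation has $\partial_tu=e^{itJ}f_++e^{-itJ}f_-$, and its energy
is $2\|f_+\|_{2,k}^2+2\|f_-\|_{2,k}^2$. By Haraux's theorem~\cite{Ha} on
second-order equations with bounded damping, uniform exponential decay is
equivalent to the existence of $T,C>0$ such that all undamped solutions
satisfy
\begin{equation}\label{eq:haraux}
 \|f_+\|_{2,k}^2+\|f_-\|_{2,k}^2\le
 C\int_0^T\|a^{1/2}\partial_tu\|_{2,k}^2\,dt .
\end{equation}

Take
$M(\xi)(c_+,c_-)=c_+e^{it\langle\xi\rangle}+c_-e^{-it\langle\xi\rangle}$.
This family is bounded and Lipschitz in $\xi$. It is bounded below, because
the diagonal entries of $M^*M$ equal $T$, while the other two have modulus
at most $\sup_{\lambda\ge1}|\sin T\lambda|/\lambda<T$.

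Suppose that \eqref{eq:haraux} holds for one multiplicity. By absorption it
holds with $a$ replaced by the indicator of $E=\{a>2\varepsilon\}$, for
small $\varepsilon>0$. Uniform continuity gives
$E+B_r\subset\{a>\varepsilon\}$ for small $r$. By
Proposition~\ref{prop:evolution}, \eqref{eq:haraux} then holds for every
multiplicity. So exponential decay does not depend on $k$. For $k=0$, the
condition on segments in~(ii) is sufficient by Burq and Joly~\cite{BJ}, and
it is necessary by the proof of \cite[Theorem~4]{GJM}.
\end{proof}

\subsection{The fractal uncertainty principle}
The last application follows the iteration of Bourgain and
Dyatlov~\cite{BD}, which was adapted to the Dunkl setting in~\cite{ZD}. Its
hypothesis involves only the Fourier transform.

\begin{corollary}\label{cor:fup}
For $A,\varepsilon>0$ there is $\beta>0$ with the following property. Let
$0<h<1$, let $X,Y\subset\R^d$ be measurable with $X$ bounded, and suppose
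that
\begin{equation}\label{eq:onescale}
 \A_0(X+B_{\varepsilon s},\,GY+B_{\varepsilon/s})\le A
 \qquad(h\le s\le1).
\end{equation}
Then $\|\one_Xf\|_{2,k}\le h^\beta\|f\|_{2,k}$ whenever
$\supp\Fk f\subset Y$.
\end{corollary}

\begin{proof}
By dilation and Theorem~\ref{thm:sets}, there is
$A'=A'(A,\varepsilon)\ge1$ such that
\begin{equation}\label{eq:dunklscale}
 \A_k(X+B_{\varepsilon s/2},\,GY+B_{\varepsilon/(2s)})\le A'
 \qquad(h\le s\le1).
\end{equation}
Put $q=(1-3/(4A'^2))^{1/2}$, so that $1/2\le q<1$. Choose a nonnegative
$\varphi\in\mathcal S$ with integral one and ordinary spectrum in $B_1$.
Fix $L\ge2$ so large that
\[
 \delta:=\int_{|x|\ge\varepsilon^2L/32}\varphi\,dx<1-q .
\]
Let $s_j=L^{-j}$ and $\tau_j=8s_{j+1}/\varepsilon$. Using ordinary
convolution, define
\[
 \Psi_j=\tau_j^{-d}\varphi(\cdot/\tau_j)*\one_{X+B_{\varepsilon s_j/4}},
 \qquad f_n=\Psi_0\cdots\Psi_{n-1}f,\qquad f_0=f .
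\]
Then $0\le\Psi_j\le1$. Moreover $\Psi_j\ge1-\delta$ on $X$, and
$\Psi_j\le\delta\le1/2$ outside $X+B_{\varepsilon s_j/2}$.

For $n\ge1$, the Schwartz function $\Psi_0\cdots\Psi_{n-1}$ has ordinary
spectrum in $\overline B_{\varepsilon/(4s_n)}$. By Theorem~\ref{thm:PW},
its Dunkl spectrum lies in the same ball. Multiplication by a Schwartz
function with Dunkl spectrum in $\overline B_\rho$ sends spectrum in $Y$ to
spectrum in $\overline{GY+B_\rho}$ \cite[Lemma~2.2]{ZD}. Hence
$\supp\Fk f_n\subset GY+B_{\varepsilon/(2s_n)}$.

If $s_n\ge h$, then \eqref{eq:dunklscale} shows that at least a proportion
$A'^{-2}$ of $\|f_n\|_{2,k}^2$ lies where $\Psi_n\le1/2$. Thus
$\|f_{n+1}\|_{2,k}\le q\|f_n\|_{2,k}$. With
$n=1+\lfloor\log_L(1/h)\rfloor$ we obtain
\[
 (1-\delta)^n\|\one_Xf\|_{2,k}\le\|f_n\|_{2,k}\le q^n\|f\|_{2,k}.
\]
The conclusion follows with $\beta=\log_L((1-\delta)/q)>0$.
\end{proof}

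If $X$ is porous on balls and $Y$ is porous on lines, then
\eqref{eq:onescale}, with $h$ replaced by a fixed multiple of $h$, is the
Euclidean observation inequality behind Cohen's theorem~\cite{Co}. In that
case Corollary~\ref{cor:fup} recovers \cite[Theorem~1.5]{ZD}.

\end{document}
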